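\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,parskip}

\newtheorem{bigTheorem}{Theorem}
\renewcommand{\thebigTheorem}{\Alph{bigTheorem}}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\one}{\mathbb{I}}
\newcommand{\half}[1]{\lfloor |#1|/2\rfloor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}

\title{Weyl Modules and the Fusion Rules of Adjoint Conformal Embeddings}
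\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we classify the simple objects and determine all fusion rules of the quantum subgroup attached to $\V(\g,h^\vee)\subset\V(\so_{\dim\g},1)$, for every simple Lie algebra $\g$ of rank at least two. The simple objects are indexed by subsets of the Dynkin diagram, with a sign for subsets of even size. Their products are given by graded characters of local Weyl modules at $q=-1$, together with an even Clifford algebra. In types B, C and D this extends Bergquist's stable branching rules to all objects at all ranks, spinor modules included, and gives a product formula for every quantum dimension. We deduce that the Clifford BMW superalgebras are semisimple away from roots of unity.
\end{abstract}

\maketitle

\section{Introduction}

This paper computes the fusion ring, with its basis of simple objects, of the quantum subgroup attached to an adjoint conformal embedding
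\[
\V(\g,h)\subset\V(\so_{\dim\g},1).
\]
Here $\g$ is a simple Lie algebra of rank $r\ge2$ with dual Coxeter number $h$. The embedding gives an \'etale algebra $A$ in $C=\mathcal C(\g,h)$, and the quantum subgroup is the category $C_A$ of $A$-modules. We write $F:C\to C_A$ for the free module functor. The vector representation of $\so_{\dim\g}$ gives a fermion $g\in C_A$.

Several examples of small rank have been known for a long time \cite{Xu,CRT}. In general, the number of simple objects and the abstract isomorphism type of the complexified fusion ring can be read off from the branching rules of the embedding \cite{BEK}; see \cite{KORS} for the role of this count in adjoint QCD. This information does not determine the fusion rules.

For $\g=\fsl_N$, Edie-Michell and Snyder presented $C_A$ by generators and relations \cite{EMS}. Edie-Michell and Wenzl then found its simple objects, their dimensions, and the rule for tensoring with the defining object \cite{EMW}.

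For types B, C and D, Bergquist gave presentations in terms of the Clifford BMW supercategory, leaving out the spinor modules \cite{Ber}. That paper describes the simple summands of $F(V_{\omega_1})^{\otimes n}$ and their branching rules in a stable range: $n<r/2-1$ in type C, and $r$ sufficiently large in types B and D. It closes with the problem of finding all simple objects and all fusion rules. We solve this problem, by an argument which applies to every $\g$.

Let $I$ be the set of nodes of the Dynkin diagram, and let $i\mapsto i^*$ be the involution given by $-w_0$. For $S\subset I$ put $\omega_S=\sum_{i\in S}\omega_i$. Let $\chi_\lambda$ be the irreducible character of highest weight $\lambda$, and $F(\chi_\lambda)$ its image in the Grothendieck ring $K(C_A)$.

\begin{definition}
For a dominant weight $\lambda$, let $P_\lambda=\sum_\mu k_{\lambda\mu}(q)\chi_\mu$ be the graded character of the local Weyl module of $\g[z]$ with highest weight $\lambda$. This is the Macdonald polynomial at $t=0$, also called a $q$-Whittaker polynomial. Set
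\[
p_\lambda=\sum_\mu k_{\lambda\mu}(-g)\,F(\chi_\mu)\in K(C_A).
\]
We abbreviate $P_{\omega_S}$ and $p_{\omega_S}$ to $P_S$ and $p_S$.
\end{definition}

\begin{bigTheorem}\label{A}
The simple objects of $C_A$ can be listed without repetition as $X_S$ for $S\subset I$ of odd size, and $X_S^+,X_S^-$ for $S\subset I$ of even size. Here $X_\emptyset^+=A$, $g\otimes X_S\cong X_S$ and $g\otimes X_S^\pm\cong X_S^\mp$. For $S\ne\emptyset$,
\[
p_S=\begin{cases}
2^{(|S|-1)/2}\,X_S&|S|\text{ odd},\\
2^{|S|/2-1}\,(X_S^++X_S^-)&|S|\text{ even},
\end{cases}
\]
and $p_\lambda=0$ if $\lambda$ is not of the form $\omega_S$.
\end{bigTheorem}

Inverting the unitriangular matrix $(k_{\lambda\mu})$ then decomposes every free module.

The fusion rules involve two families of numbers. Let $c_{ST}^U(q)$ be the coefficient of $P_U$ when $P_SP_T$ is expanded in the basis $\{P_\lambda\}$, and put
\[
N_{ST}^U=2^{\half U-\half S-\half T}\,c_{ST}^U(-1).
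\]
Let $Cl(I)$ be the complex Clifford algebra with generators $e_i$, $i\in I$, and relations
\[
e_ie_j+e_je_i=2\delta_{j,i^*}.
\]
Order $I$, and for $S=\{i_1<\dots<i_k\}$ let $e_S=\frac1{k!}\sum_\pi\sgn(\pi)e_{i_{\pi(1)}}\cdots e_{i_{\pi(k)}}$. If $|S|$ and $|T|$ are both even, define $n_{ST}^U$ by $e_Se_T=\sum_Un_{ST}^Ue_U$. Otherwise put $n_{ST}^U=0$. When $|S|$ is odd, we let $X_S^\pm$ both mean $X_S$.

\begin{bigTheorem}\label{B}
The labels $\pm$ can be chosen so that, for all $S,T\subset I$ and all signs $a,b$,
\[
X_S^a\otimes X_T^b\cong\bigoplus_{|U|\text{ odd}}N_{ST}^U\,X_U\ \oplus\bigoplus_{|U|\text{ even}}\ \bigoplus_{c=\pm}\frac{N_{ST}^U+abc\,n_{ST}^U}{2}\,X_U^c.
\]
\end{bigTheorem}

This goes beyond \cite{EMW} in type A as well. The numbers $n_{ST}^U$, which make the fusion ring noncommutative for $r\ge3$, are not visible in the rule for tensoring with the defining object.

In types B, C and D we obtain closed formulas. We use the standard numbering of the nodes and the standard coordinates $\epsilon_1,\dots,\epsilon_r$, with $r\ge3$ in type B and $r\ge4$ in type D. For a strict partition $\mu$ put $\mu^t=\sum_k(\epsilon_1+\dots+\epsilon_{\mu_k})$. Given $L$, put $t_x=\tan(\pi x/2L)$ and
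\[
D_\pm(\mu)=\prod_k\frac{1\pm t_{\mu_k}}{t_1t_2\cdots t_{\mu_k}}\ \prod_{k<l}\frac{t_{\mu_k-\mu_l}}{t_{\mu_k+\mu_l}}.
\]

\begin{bigTheorem}\label{Cthm}
Let $\g$ be of type B, C or D. Then $F(V_{\omega_1})=X_{\{1\}}$, and tensoring with this object is given by
\[
N_{\{1\}S}^T=\begin{cases}
2^{|S\setminus T|+\half T-\half S}&\text{if }\omega_T-\omega_S\in\{\pm\epsilon_1,\dots,\pm\epsilon_r\},\\
2&\text{in type B, if $T=S$ and $|S\cap\{r-1,r\}|=1$},\\
0&\text{otherwise}.
\end{cases}
\]
The following table lists all the weights $\omega_S$ and the corresponding quantum dimensions. Here $\dim V_{\omega_r}$ is the quantum dimension in $C$.
\begin{center}
\begin{tabular}{c|c|c|c|c}
$\g$&$L$&$\omega_S$&range&$2^{\half S}\dim X_S^\pm$\\\hline
$\fsp_{2r}$&$2r+2$&$\mu^t$&$\mu_1\le r$&$D_-(\mu)$\\\hline
$\so_{2r+1}$&$2r-1$&$\mu^t$&$\mu_1\le r-1$&$D_+(\mu)$\\
$\so_{2r+1}$&$2r-1$&$\mu^t+\omega_r$&$\mu_1\le r-1$&$D_-(\mu)\dim V_{\omega_r}$\\\hline
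$\so_{2r}$&$2r-2$&$\mu^t$&$\mu_1\le r-1$&$D_+(\mu)$\\
$\so_{2r}$&$2r-2$&$\mu^t+\omega_{r-1}$ or $\mu^t+\omega_r$&$\mu_1\le r-2$&$D_-(\mu)\dim V_{\omega_r}$
\end{tabular}
\end{center}
\end{bigTheorem}

In type C, the fusion graph is therefore the limiting graph of \cite{Ber} cut down to the strict partitions with largest part at most $r$. The level rank dual type C family is covered too, through the tensor equivalence of \cite[Section 5.4]{Ber}.

Finally, let $CW_n(\zeta)$ be the Clifford BMW superalgebra $CW_n(-1,1)$ of \cite{Ber}, with its parameter (there called $q$) specialized to $\zeta$. For each $n$, it is shown there to be semisimple outside an unspecified finite set of parameters.

\begin{bigTheorem}\label{Dthm}
If $\zeta\in\C^\times$ is not a root of unity, then for every $n$ the algebra $CW_n(\zeta)$ is semisimple and its categorical trace is nondegenerate. If $\zeta=e^{2\pi\ii/(8r+8)}$ with $r\ge2$, the trace is nondegenerate if and only if $n\le r$.
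\end{bigTheorem}

Only Theorem~\ref{Dthm} depends on the results of \cite{Ber}. The other proofs use no skein theory. They start from the observation that the substitution $q=-g$ turns the scalar product for $q$-Whittaker polynomials into the Hom pairing of $C_A$. In particular, we do not obtain diagrammatic presentations in the exceptional types.

\section{Preliminaries}

\subsection{Categorical Background}

We write $\ii=\sqrt{-1}$, and $\one$ for a unit object. For $x$ in the Grothendieck ring of a fusion category, $[x:Z]$ is the coefficient of the simple object $Z$. The inner product $\langle x,y\rangle=[xy^*:\one]$ makes the simple objects orthonormal.

Let $R$ be the character ring of $\g$, let $W$ be the Weyl group, and let $\le$ be the dominance order. Normalize the invariant form so that long roots have squared length $2$, and use it to view the coroot lattice $Q^\vee$ as a lattice of weights. Put $W_m=W\ltimes mQ^\vee$.

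The simple objects $V_\lambda$ of the modular category $C$ are indexed by the dominant weights of level at most $h$, which we call \textbf{admissible}. Since $\rho$ has level $h-1$, every dominant $\lambda\le\omega_S$ is admissible. As usual we identify $C$ with the corresponding quantum group category \cite{BK}. There is a ring homomorphism $R\to K(C)$, given by the Kac--Walton formula. It sends $\chi_\lambda$ to $\det(u)V_\mu$ if $\lambda+\rho=u(\mu+\rho)$ with $u\in W_{2h}$ and $\mu$ admissible. If there is no such $u$, then $\lambda+\rho$ is fixed by a reflection in $W_{2h}$, and $\chi_\lambda$ is sent to zero. Composing with $F$ defines $F(\chi_\lambda)$.

By \cite{KO}, $C_A$ is a spherical fusion category with positive dimensions. The functor $F$ is dominant, pivotal, and left adjoint to the forgetful functor. The local modules form a category $C_A^0\simeq\mathcal C(\so_{\dim\g},1)$. By \cite[Corollary 3.30]{DMNO}, the Drinfeld center is
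\begin{equation}\label{center}
\mathcal Z(C_A)\simeq C\boxtimes(C_A^0)^{rev},
\end{equation}
and the forgetful functor sends $V\boxtimes M$ to $F(V)\otimes M$. The half braid of $F(V)$, evaluated at $F(V')$, is the image $F(c_{V,V'})$ of the braiding of $C$.

\subsection{Fermion Condensation and Supercategories}

The vector representation $g\in C_A^0$ satisfies $g\otimes g\cong\one$, and its half braid $\gamma$ has $\gamma_g=-1$. Thus $\Lambda=\Z[g]/(g^2-1)$ is a central subring of $K(C_A)$.

Let $\D=C_A/\gamma$ be the fermion condensation \cite{ALW,BE}, described also in \cite[Section 2.2]{Ber}. It has the same objects as $C_A$. Its even morphisms, written $\Hom_0$, are those of $C_A$. An odd morphism $Z\to Z'$ is a morphism $Z\to Z'\otimes g$ of $C_A$, and tensor products are formed by moving $g$ to the right with $\gamma$. For odd $f,f'$ we have
\[
f\otimes f'=(f\otimes1)(1\otimes f')=-(1\otimes f')(f\otimes1).
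\]
A simple object $Z$ of $C_A$ has \textbf{type Q} if $g\otimes Z\cong Z$, and \textbf{type M} otherwise. In type Q, the odd endomorphisms of $Z$ are spanned by an involution.

By \eqref{center}, the half braid of $F(V)$ at $g$ is inverse to $\gamma_{F(V)}$. Hence the half braid of $F(V)$ is natural for odd morphisms as well as even ones. So for every $f\in\End_\D(F(V'))$,
\begin{equation}\label{halfbraid}
F(c_{V,V'})\,(1\otimes f)=(f\otimes1)\,F(c_{V,V'}).
\end{equation}
This is the general form of the relation (Half Braid) of \cite{Ber}.

\begin{lemma}\label{divisible}
Let $M$ be a tensor product of $k\ge1$ simple objects of type Q, and let $Z$ be simple. Then $[M:Z]$ is divisible by $2^{\lfloor(k-1)/2\rfloor}$. If $Z$ has type Q, it is divisible by $2^{\lfloor k/2\rfloor}$.
\end{lemma}
\begin{proof}
The odd involutions of the $k$ factors anticommute. So $\Hom_\D(Z\to M)$ is a supermodule over a complex Clifford algebra on $k$ generators. If $Z$ has an odd involution $v$, then $f\mapsto(-1)^{|f|}fv$ is one further generator. The even part of a supermodule over the Clifford algebra on $m\ge1$ generators has dimension divisible by $2^{\lfloor(m-1)/2\rfloor}$.
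\end{proof}

\subsection{Weyl Modules}

For a dominant weight $\lambda$, put
\[
d(\lambda)=\frac{(\lambda,\lambda+2\rho)}{2h},\qquad
\sgn(\lambda)=\begin{cases}\det w&\text{if $\lambda+\rho=w\rho$ with $w\in W_h$},\\0&\text{if there is no such $w$}.\end{cases}
\]
This is well defined because $\rho$ has trivial stabilizer in $W_h$. The Macdonald identity, in Kostant's form \cite{Ko04}, states that
\[
\prod_{n\ge1}\det(1-q^n\mathrm{Ad})=\sum_\lambda\sgn(\lambda)q^{d(\lambda)}\chi_\lambda.
\]
Let $\phi:R[[q]]\to\Z[[q]]$ be the $\Z[[q]]$-linear map with $\phi(\chi_\lambda)=\sgn(\lambda)q^{d(\lambda)}$. It sends $R[q]$ to $\Z[q]$.

Let $M$ be a nonnegatively graded $\g[z]$-module with finite dimensional graded pieces. Write $H_*(M)$ for the relative homology $H_*(\g[z],\g;M)$, computed by the complex $(\bigwedge^*(z\g[z])\otimes M)_\g$. By the Macdonald identity, its graded Euler characteristic is $\phi(\ch M)$.

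We need the following results on the global Weyl module $\WW(\lambda)$ and the local Weyl module $W_{loc}(\lambda)$. Both are collected in \cite[Sections 1.3 and 2]{KL}. The first is due to Chari--Loktev, Fourier--Littelmann and Naoi, and the second to Chari--Ion \cite{CI} and Kleshchev \cite{Kle}. For $\lambda=\sum m_i\omega_i$, put $(q)_\lambda=\prod_i\prod_{j=1}^{m_i}(1-q^j)$.

\begin{proposition}\label{Weyl}\
\begin{enumerate}
\item The action of $\mathfrak h[z]$ on the $\lambda$-weight space induces a polynomial algebra of endomorphisms of $\WW(\lambda)$. For each $i$ it has generators of degrees $1,\dots,m_i$, the first coming from $\alpha_i^\vee\otimes z$. The module $\WW(\lambda)$ is free over this algebra, with fiber $W_{loc}(\lambda)$ at the origin. In particular $\ch\WW(\lambda)=P_\lambda/(q)_\lambda$.
\item $H_n(\WW(\lambda)\otimes W_{loc}(\mu))$ is $\C$, in degree zero, if $n=0$ and $\mu=\lambda^*$. Otherwise it vanishes.
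\end{enumerate}
\end{proposition}

The second part is stated in \cite{KL} for the dual space $\mathrm{Ext}^n(\WW(\lambda),W_{loc}(\mu)^*)$. We also use the elementary facts that $P_\lambda^*=P_{\lambda^*}$ and $P_\lambda\in\chi_\lambda+\sum_{\mu<\lambda}q\Z[q]\chi_\mu$. Taking Euler characteristics in Proposition~\ref{Weyl} gives the known orthogonality relation
\begin{equation}\label{orth}
\phi(P_\lambda P_\mu^*)=\delta_{\lambda\mu}\,(q)_\lambda.
\end{equation}

Let $f\mapsto f^{[2]}$ be the Adams operation $e^\mu\mapsto e^{2\mu}$, $q\mapsto q^2$. The next identity, which is in the spirit of the quadratic integrals of Rains and Vazirani \cite{RV}, will fix a sign in Theorem~\ref{B}.

\begin{lemma}\label{adams}
Let $S=\{i,j\}$ with $i\ne j$, $i^*=i$ and $j^*=j$. Then $\phi(P_S^{[2]})=\pm(1+q)^2$.
\end{lemma}
\begin{proof}
Let $\WW=\WW(\omega_S)$, and let $w^+$ and $w^-$ be highest and lowest weight vectors in degree zero. Then $\WW$ is free over $\C[x_i,x_j]$, where $x_kw^+=(\alpha_k^\vee\otimes z)w^+$. Applying $w_0$ gives $x_kw^-=-(\alpha_k^\vee\otimes z)w^-$.

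Filter the second factor of $\WW\otimes\WW$ by powers of the ideal $(x_i,x_j)$. Proposition~\ref{Weyl} shows that the higher homology of $\WW\otimes\WW$ vanishes, and that $H_0(\WW\otimes\WW)$ has Hilbert series $(1-q)^{-2}$. By the graded Nakayama lemma, $H_0(\WW\otimes\WW)$ is generated over $1\otimes\C[x_i,x_j]$ by its degree zero part. That part is spanned by the class $u$ of $w^+\otimes w^-$.

Since $\alpha_k^\vee\otimes z$ acts by zero on coinvariants, $(x_k\otimes1)u=(1\otimes x_k)u$. The flip of the two factors sends $u$ to $\pm u$, so it acts on all of $H_0(\WW\otimes\WW)$ by that same sign. The graded trace of the flip on $\WW\otimes\WW$, as a character of $\g$, is $(\ch\WW)^{[2]}=P_S^{[2]}/(1-q^2)^2$. Comparing the alternating trace of the flip on the complex with its trace on homology gives
\[
\frac{\phi(P_S^{[2]})}{(1-q^2)^2}=\frac{\pm1}{(1-q)^2}.\qedhere
\]
\end{proof}

\section{Conformal Embeddings}

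\subsection{The Hom Pairing}

Let $B$ be the object of $C$ underlying $g$. The decompositions of $A$ and $B$ are usually given in terms of abelian ideals $\Psi$ of positive roots and the weights $\lambda_\Psi=\sum_{\alpha\in\Psi}\alpha$ \cite{CKMP}. By the work of Peterson and Kostant \cite{Ko04}, the $\lambda_\Psi$ are distinct, they are exactly the admissible weights with $\sgn(\lambda)\ne0$, and $d(\lambda_\Psi)=|\Psi|$ is the length of the corresponding element of $W_h$. This gives the following form of the decomposition.

\begin{proposition}[\cite{CKMP,Ko04}]\label{branch}
$A\oplus B$ is the multiplicity free sum of the admissible $V_\lambda$ with $\sgn(\lambda)\ne0$. For these weights $\sgn(\lambda)=(-1)^{d(\lambda)}$. The object $V_\lambda$ lies in $A$ if $d(\lambda)$ is even, and in $B$ if $d(\lambda)$ is odd.
\end{proposition}

Define a $\Lambda$-linear map $\mathcal T:K(C_A)\to\Lambda$ by $\mathcal T(x)=[x:\one]+[x:g]\,g$.

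\begin{lemma}\label{key}
For every dominant weight $\lambda$, we have $\mathcal T(F(\chi_\lambda))=\phi(\chi_\lambda)|_{q=-g}$.
\end{lemma}
\begin{proof}
If $\lambda$ is admissible, the left side is $[A:V_\lambda]+[B:V_\lambda]g$ by adjunction. By Proposition~\ref{branch}, both sides are $g^{d(\lambda)}$ if $\sgn(\lambda)\ne0$, and zero otherwise.

Now use $W_{2h}\subset W_h$. If $\lambda+\rho$ is fixed by a reflection in $W_{2h}$, both sides vanish. Otherwise $\lambda+\rho=u(\mu+\rho)$ with $u\in W_{2h}$ and $\mu$ admissible. Then $F(\chi_\lambda)=\det(u)F(\chi_\mu)$ and $\sgn(\lambda)=\det(u)\sgn(\mu)$. Finally, for some $\beta\in Q^\vee$,
\[
d(\lambda)-d(\mu)=\frac{|\mu+\rho+2h\beta|^2-|\mu+\rho|^2}{2h}=2(\mu+\rho,\beta)+2h|\beta|^2,
\]
which is an even integer.
\end{proof}

\begin{corollary}\label{norms}
We have $p_\lambda=0$ unless $\lambda=\omega_S$ for some $S$. The $p_S$ are pairwise orthogonal. For $S\ne\emptyset$, we have $gp_S=p_S$ and $\langle p_S,p_S\rangle=2^{|S|-1}$.
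\end{corollary}
\begin{proof}
The substitution $\chi\mapsto F(\chi)$, $q\mapsto-g$ is a ring homomorphism $R[q]\to K(C_A)$ which respects duals. By Lemma~\ref{key} and \eqref{orth},
\[
\langle p_\lambda,p_\mu\rangle+\langle p_\lambda,gp_\mu\rangle g=\mathcal T(p_\lambda p_\mu^*)=\delta_{\lambda\mu}\,(q)_\lambda|_{q=-g}.
\]
If some $m_i\ge2$, then $(q)_\lambda$ has the factor $1-q^2$, so $p_\lambda$ has norm zero. For $S\ne\emptyset$, the value of $(q)_{\omega_S}$ is $(1+g)^{|S|}=2^{|S|-1}(1+g)$. This gives the norm of $p_S$, and shows that $p_S-gp_S$ has norm zero.
\end{proof}

By unitriangularity it follows that
\begin{equation}\label{triangular}
F(\chi_\lambda)\in p_\lambda+\sum_{\omega_T<\lambda}\Lambda p_T,\qquad
p_{\lambda_1}\cdots p_{\lambda_k}\in p_{\lambda_1+\dots+\lambda_k}+\sum_{\omega_T<\lambda_1+\dots+\lambda_k}\Lambda p_T.
\end{equation}

\subsection{The Simple Objects}

\begin{proof}[Proof of Theorem~\ref{A}]
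Clearly $p_\emptyset=\one$. The element $p_{\{i\}}$ has norm one, so it is a simple object up to sign. By \eqref{triangular} its inner product with the object $F(V_{\omega_i})$ is $1$, so the sign is positive. Call this simple object $X_i=X_{\{i\}}$. It has type Q because $gp_{\{i\}}=p_{\{i\}}$.

Let $k=|S|\ge2$. Assume the formula for $p_T$ whenever $\omega_T<\omega_S$, and put $M=\bigotimes_{i\in S}X_i$. By \eqref{triangular}, $M-p_S$ involves only the objects $X_T^\pm$ with $\omega_T<\omega_S$. None of these occurs in $p_S$, because $p_S$ is fixed by $g$ and orthogonal to each $p_T$. Hence every nonzero coefficient $[p_S:Z]$ equals $[M:Z]$. It is therefore positive, and Lemma~\ref{divisible} applies to it.

A type Q simple occurring in $p_S$ thus contributes at least $4^{\lfloor k/2\rfloor}$ to $\langle p_S,p_S\rangle$. A pair $Z,gZ$ of type M simples contributes at least $2\cdot4^{\lfloor(k-1)/2\rfloor}$. The total is $2^{k-1}$.
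\begin{itemize}
\item If $k$ is odd, the two bounds are $2^{k-1}$ and $2^k$. So $p_S$ is $2^{(k-1)/2}$ times one simple of type Q.
\item If $k$ is even, the two bounds are $2^k$ and $2^{k-1}$. So $p_S=2^{k/2-1}(Z+gZ)$ for one simple $Z$ of type M.
\end{itemize}
This defines $X_S$ or $X_S^\pm$. Different subsets give different objects, by orthogonality. The list is complete by \eqref{triangular}, since $F$ is dominant.
\end{proof}

We record two consequences. First, $p_S^*=p_{S^*}$, so $X_i^*\cong X_{i^*}$. Second, if $i\notin S$, comparing coefficients in $p_{\{i\}}p_S=p_{S\cup\{i\}}+\cdots$ gives
\begin{equation}\label{multone}
[X_i\otimes X_S^a:X_{S\cup\{i\}}^b]=1\qquad\text{for all signs }a,b.
\end{equation}

\section{Fusion Rules}

In the quotient $K(C_A)/(g-1)$ the classes of $X_S^+$ and $X_S^-$ agree, and $p_S=2^{\half S}X_S^\pm$. Hence
\begin{equation}\label{NS}
\text{the structure constants of $K(C_A)/(g-1)$ are the numbers $N_{ST}^U$.}
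\end{equation}
It remains to compute the quotient in which $g=-1$. We realize it as the even part of a superalgebra. In this section a subset is called even or odd according to its size.

\subsection{The Trace of the Condensation}

We use the standard trace, or cocenter, of a monoidal supercategory. Let $H$ be the quotient of $\bigoplus_Z\End_\D(Z)$ by the relations $[ff']=(-1)^{|f||f'|}[f'f]$, for homogeneous $f:Z\to Z'$ and $f':Z'\to Z$. It is a superalgebra with product $[f][f']=[f\otimes f']$.

Choose an odd involution $v_T$ of $X_T$ for each odd $T$. Put
\[
\xi_S=[1_{X_S^+}]\quad(S\text{ even}),\qquad \xi_T=[v_T]\quad(T\text{ odd}),
\]
and write $v_i,\xi_i$ when $T=\{i\}$. The relations give $[1_{X_S^-}]=-\xi_S$ and $[1_{X_T}]=0$. By semisimplicity the $2^r$ elements $\xi_S,\xi_T$ are a basis of $H$, and its even part is
\[
H_0=\C\otimes K(C_A)/(g+1).
\]
Decomposing $Z$ into simple objects gives the coefficients of $[u]$ for $u\in\End_\D(Z)$:
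\begin{itemize}
\item For $u$ even, the coefficient of $\xi_S$ is the trace of $f\mapsto fu$ on $\Hom_0(Z\to X_S^+)$ minus its trace on $\Hom_0(Z\to X_S^-)$.
\item For $u$ odd, the coefficient of $\xi_T$ is the trace of $f\mapsto ufv_T$ on $\Hom_0(X_T\to Z)$.
\end{itemize}
Let $\tau:H\to\C$ be the coefficient of $\xi_\emptyset=1$. Duality of objects descends to $H_0$, and $\tau(\xi_S\xi_{S'}^*)=\delta_{SS'}$ for even $S,S'$. The next lemma is a computation of formal codegrees from the center, as in \cite{Ost}.

\begin{lemma}\label{regular}
For $y\in H_0$, left multiplication by $y$ on $H_0$ has trace $2^{r-1}\tau(y)$.
\end{lemma}
\begin{proof}
The trace in question is $\tau(y\Omega)$, where $\Omega=\sum_{S\text{ even}}\xi_S\xi_S^*$. Since $\tau(\Omega)=2^{r-1}$, it suffices to show that $\Omega$ is a scalar.

The element $2\Omega$ is the image of $\sum_ZZZ^*$, summed over the simple objects of $C_A$. This sum is the object underlying the induction of $\one$ to the center \cite[Section 9.2]{EGNO}. By \eqref{center} it equals
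\[
\sum_VF(V)\sum_M[F(V)^*:M]\,M,
\]
where $V$ and $M$ run over the simple objects of $C$ and $C_A^0$. By \eqref{triangular} and Corollary~\ref{norms}, each $F(V)$ is an element of $\Lambda$ plus an element fixed by $g$. The same is then true of each inner sum, since tensoring with $g$ permutes the simple local modules. Any such element maps to a scalar in $H_0$.
\end{proof}

\subsection{Multiplying by the Odd Generators}

Let $\mathrm{coev}:\one\to X_i\otimes X_{i^*}$ be a coevaluation. The space of odd morphisms $\one\to X_i\otimes X_{i^*}$ is one dimensional, so there is a scalar $\kappa_i$ with
\begin{equation}\label{kappa}
(1\otimes v_{i^*})\,\mathrm{coev}=\kappa_i\,(v_i\otimes1)\,\mathrm{coev}.
\end{equation}
Then $(v_i\otimes v_{i^*})\mathrm{coev}=\kappa_i\,\mathrm{coev}$. As $(v_i\otimes v_{i^*})^2=-1$, we have $\kappa_i=\pm\ii$.

\begin{lemma}\label{pieri}
There are integers $a^i_{TS}$, for $S$ even and $T$ odd, such that
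\[
\xi_i\xi_S=\sum_Ta^i_{TS}\,\xi_T,\qquad \xi_{i^*}\xi_T=2\kappa_i\sum_Sa^i_{TS}\,\xi_S.
\]
We have $a^i_{TS}=\pm1$ if $T=S\sqcup\{i\}$ or $S=T\sqcup\{i^*\}$, and $a^i_{TS}=0$ otherwise.
\end{lemma}
\begin{proof}
Define $a^i_{TS}$ by the first equation. It is the trace of the involution $f\mapsto(v_i\otimes1)fv_T$ on $\Hom_0(X_T\to X_i\otimes X_S^+)$, so it is an integer. With $X_S^-$ in place of $X_S^+$ the trace is $-a^i_{TS}$, because $[1_{X_S^-}]=-\xi_S$.

Frobenius reciprocity is the isomorphism
\[
\Hom_0(X_{i^*}\otimes X_T\to X_S^\pm)\to\Hom_0(X_T\to X_i\otimes X_S^\pm),\qquad f\mapsto\hat f=(1\otimes f)(\mathrm{coev}\otimes1).
\]
By \eqref{kappa}, it sends $f\,(v_{i^*}\otimes v_T)$ to
\[
(1\otimes f)(1\otimes v_{i^*}\otimes1)(\mathrm{coev}\otimes1)\,v_T=\kappa_i\,(v_i\otimes1)\,\hat f\,v_T.
\]
Taking traces for both signs and subtracting gives the second equation.

It follows that left multiplication by $\xi_{i^*}\xi_i$ on $H_0$ has trace $2\kappa_i\sum_{S,T}(a^i_{TS})^2$. Also $\tau(\xi_{i^*}\xi_i)=2\kappa_i$, since $a^i_{\{i\}\emptyset}=1$. Lemma~\ref{regular} now gives
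\[
\sum_{S,T}(a^i_{TS})^2=2^{r-1}.
\]
If $T=S\sqcup\{i\}$ or $S=T\sqcup\{i^*\}$, then $\Hom_0(X_T\to X_i\otimes X_S^+)$ is one dimensional by \eqref{multone} and Frobenius reciprocity. So $a^i_{TS}=\pm1$ for these pairs. There are $2^{r-2}+2^{r-2}$ of them, so they exhaust the sum.
\end{proof}

In particular,
\begin{equation}\label{quadratic}
\xi_i^2=2\kappa_i\delta_{i,i^*},\qquad \xi_j\xi_i=\pm2\ii\,\xi_{\{i,j\}}+2\kappa_i\delta_{j,i^*}\quad(i\ne j).
\end{equation}

\subsection{Determining the Signs}

\begin{lemma}\label{anti}
For $i\ne j$, the coefficients of $\xi_{\{i,j\}}$ in $\xi_i\xi_j$ and $\xi_j\xi_i$ are opposite.
\end{lemma}
\begin{proof}
Put $V=V_{\omega_i}$ and $V'=V_{\omega_j}$. Extend $v_i$ and $v_j$ by zero to odd endomorphisms $v$ of $F(V)$ and $v'$ of $F(V')$. Then $\xi_i\xi_j=[v\otimes v']$ and $\xi_j\xi_i=[v'\otimes v]$.

Let $Y\subset F(V\otimes V')$ and $Y'\subset F(V'\otimes V)$ be the sums of all copies of $X_{\{i,j\}}^+$ and $X_{\{i,j\}}^-$. All morphisms of $\D$ respect these summands, and the two coefficients depend only on the restrictions to them. Let $\sigma:Y\to Y'$ and $\sigma':Y'\to Y$ be the restrictions of $F(c_{V,V'})$ and $F(c_{V',V})$. By \eqref{halfbraid},
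\[
\sigma(1\otimes v')=(v'\otimes1)\sigma,\qquad \sigma'(1\otimes v)=(v\otimes1)\sigma'.
\]
The object $V\otimes V'$ is the sum of one copy of $V_{\omega_i+\omega_j}$ and of objects $V_\mu$ with $\mu<\omega_i+\omega_j$. By \eqref{triangular}, $Y$ lies in $F(V_{\omega_i+\omega_j})$. The double braiding is a nonzero scalar there, so $\sigma'$ is a multiple of $\sigma^{-1}$. Therefore, on $Y$,
\[
\sigma^{-1}(v'\otimes v)\sigma=(1\otimes v')(v\otimes1)=-v\otimes v'.\qedhere
\]
\end{proof}

\begin{lemma}\label{notselfdual}
Let $S=\{i,j\}$ with $i\ne j$, $i^*=i$ and $j^*=j$. Then $(X_S^+)^*\cong X_S^-$.
\end{lemma}
\begin{proof}
Since $p_S^*=p_S$, we only need to show that $X_S^+$ is not self dual. Let $\nu(Z)$ be the second Frobenius--Schur indicator in $C_A$, the trace of rotation on $\Hom_0(\one\to Z\otimes Z)$. It is additive, and it is nonzero on every self dual simple object. By \cite[Theorem 4.1]{NS}, for simple $Z$,
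\[
\nu(Z)=\frac1{\dim C_A}\sum_Y\theta_Y^2\dim(Y)\,[Y:Z],
\]
where $Y$ runs over the simple objects of the center and $\theta$ is the twist. Tensoring $Y$ with $g$ preserves $\dim Y$ and changes $\theta_Y$ at most by a sign. Hence $\nu(gZ)=\nu(Z)$, and it suffices to prove $\nu(p_S)=0$.

Let $V=V_\lambda$ be simple in $C$. The half braid of $F(V)$ lets us pull the rotated strand across any morphism $\one\to F(V)\otimes F(V)$. Thus rotation is composition with $F(\theta_Vc_{V,V})$, and
\[
\nu(F(V))=[F(\Gamma):\one],\qquad \Gamma=\sum_\mu\tr\big(\theta_Vc_{V,V}\mid\Hom_C(V_\mu\to V\otimes V)\big)\,V_\mu.
\]
For the quantum group at a generic parameter, the Rosso--Jones formula \cite{RJ} says that the corresponding trace is $\theta_\mu^{1/2}[\chi_\lambda^{[2]}:\chi_\mu]$. At our root of unity, $\theta_\mu^{1/2}$ specializes to $e^{\pi\ii d(\mu)/2}$. We claim that $\Gamma$ is the image in $\C\otimes K(C)$ of
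\[
\sum_\mu e^{\pi\ii d(\mu)/2}\,[\chi_\lambda^{[2]}:\chi_\mu]\,\chi_\mu.
\]
Pair $\Gamma$ with a simple object $V'$ by the Hopf link. The result is $\theta_V$ times the invariant of a colored framed link: the closure of a single crossing colored by $V$, together with its axis colored by $V'$. This invariant is the specialization of the generic one. So the two elements have the same Hopf pairing with every $V'$, and the claim follows from the modularity of $C$.

By Lemma~\ref{key}, $[F(\chi_\mu):\one]$ is $\sgn(\mu)$ if $d(\mu)$ is an even integer, and zero otherwise. Therefore
\[
\nu(F(V_\lambda))=\operatorname{Re}\ \phi(\chi_\lambda^{[2]})\big|_{q=\ii}.
\]
Every $\chi_\lambda$ occurring in $P_S$ is admissible. Multiply by $k_{\omega_S\lambda}(-1)=k_{\omega_S\lambda}(\ii^2)$ and sum over $\lambda$. Lemma~\ref{adams} gives
\[
\nu(p_S)=\operatorname{Re}\ \phi(P_S^{[2]})\big|_{q=\ii}=\pm\operatorname{Re}\,(1+\ii)^2=0.\qedhere
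\]
\end{proof}

\begin{corollary}\label{clifford}
The $v_i$ can be chosen so that all $\kappa_i$ have a common value $\kappa$. Then $\xi_i\xi_j+\xi_j\xi_i=4\kappa\,\delta_{j,i^*}$.
\end{corollary}
\begin{proof}
By \eqref{quadratic} and Lemma~\ref{anti}, $\xi_i\xi_j+\xi_j\xi_i=2(\kappa_i+\kappa_{i^*})\delta_{j,i^*}$ for all $i,j$.

Let $i\ne j$ both be fixed by $*$, and put $S=\{i,j\}$. Squaring $\xi_j\xi_i=\pm2\ii\,\xi_S$ gives $\xi_S^2=\kappa_i\kappa_j$. By Lemma~\ref{notselfdual}, $\tau(\xi_S^2)=-\tau(\xi_S\xi_S^*)=-1$. So $\kappa_i=\kappa_j$.

Now let $i\ne i^*$. If $\kappa_{i^*}=-\kappa_i$, then $\xi_i$ and $\xi_{i^*}$ anticommute and square to zero, so $\xi_{i^*}\xi_i$ is nilpotent. This contradicts Lemma~\ref{regular}, since $\tau(\xi_{i^*}\xi_i)\ne0$. Hence $\kappa_{i^*}=\kappa_i$. Replacing $v_i$ by $-v_i$ reverses this common value and affects no other $\kappa_j$, so it can be chosen freely.
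\end{proof}

\subsection{The Clifford Algebra}

\begin{proof}[Proof of Theorem~\ref{B}]
Put $y_S=\xi_S$ for even $S$ and $y_S=\xi_S/\sqrt{2\kappa}$ for odd $S$. By Corollary~\ref{clifford}, $e_i\mapsto y_{\{i\}}$ defines a homomorphism $Cl(I)\to H$. By Lemma~\ref{pieri}, for every $S$,
\begin{equation}\label{ypieri}
y_{\{i\}}y_S=\pm y_{S\cup\{i\}}\pm y_{S\setminus\{i^*\}}.
\end{equation}
The first term is present exactly when $i\notin S$, and the second exactly when $i^*\in S$. So the homomorphism is onto, and it is an isomorphism by counting dimensions. Identify the two algebras.

Let $Cl_{<k}$ be the span of the products of fewer than $k$ generators. Induction using \eqref{ypieri} shows that $y_S\equiv\pm e_S$ modulo $Cl_{<|S|}$.

The functional $\tau$ vanishes on the odd part, and is the normalized regular trace on the even part by Lemma~\ref{regular}. Computing with monomials in an orthonormal basis of $\operatorname{span}\{e_i\}$, we see two things. The functional $\tau$ is also the coefficient of $1$ in the basis $\{e_S\}$, and the form $\tau(xx')$ is nondegenerate on each $Cl_{<k}$.

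In either basis, left multiplication by a generator lowers the size of the index by at most one. Hence $\tau(xy_S)=\tau(xe_S)=0$ for all $x\in Cl_{<|S|}$. Nondegeneracy forces $y_S=\pm e_S$.

For each even $S$, interchange $X_S^+$ and $X_S^-$ if necessary, so that $X_S^\pm$ has image $\pm e_S$ in $H_0$. Let $U$ be even. The difference of the multiplicities of $X_U^+$ and $X_U^-$ in $X_S^a\otimes X_T^b$ is then $ab\,n_{ST}^U$. Their sum is $N_{ST}^U$ by \eqref{NS}. For odd $U$, the multiplicity of $X_U$ is $N_{ST}^U$, again by \eqref{NS}.
\end{proof}

\begin{example}
In rank two, the four simples of type M are the local modules. For $\fsl_3$ we have $e_I^2=1$, while for $\fsp_4$ and $\g_2$ we have $e_I^2=-1$. This agrees with the level one fusion rules, which are $\Z/2\times\Z/2$ for $\so_8$, and $\Z/4$ for $\so_{10}$ and $\so_{14}$.
\end{example}

\section{Types B, C and D}

\subsection{Branching Rules}

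Since the $P_\lambda$ are Macdonald polynomials at $t=0$ \cite{CI}, they obey the Pieri rule of Di Francesco and Kedem \cite[Theorem 3.9]{DFK}, whose $q$ is our $q^{-1}$. In our notation, for $\lambda=\sum m_i\omega_i$, it reads
\[
\chi_{\omega_1}P_\lambda=b_0P_\lambda+\sum_{\beta=\pm\epsilon_a}b_\beta P_{\lambda+\beta},\qquad
b_\beta=\prod_{i\in I}\ \prod_{0\le j<-\langle\beta,\alpha_i^\vee\rangle}(1-q^{m_i-j}).
\]
Here $b_0=0$ in types C and D, and $b_0=1-q^{m_r}(1+q-q^{m_{r-1}+1})$ in type B. Note that $b_\beta=0$ if $\lambda+\beta$ is not dominant.

Taking $\lambda=0$ gives $P_{\omega_1}=\chi_{\omega_1}$, so $F(V_{\omega_1})=X_1$. Now take $\lambda=\omega_S$ and $q=-1$. If $\lambda+\beta=\omega_T$, then $b_\beta=2^{|S\setminus T|}$. In type B, $b_0=1-(-1)^{m_{r-1}+m_r}$. This proves the first half of Theorem~\ref{Cthm}.

\subsection{Quantum Dimensions}

Fix a sign $\eta$. Put $s_x=\sin(\pi x/L)$ and $f(a)=(1+\eta t_a)/(t_1\cdots t_a)$, so that $f(0)=1$. Then
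\[
D_\eta(\mu)=\prod_kf(\mu_k)\prod_{k<l}\frac{s_{\mu_k}-s_{\mu_l}}{s_{\mu_k}+s_{\mu_l}}.
\]
Let $(\mu,1)$ be the sequence obtained by appending a part $1$. Let $\mu^{a\pm}$ be obtained by replacing the part $a$ by $a\pm1$. We use the displayed formula for these sequences too. It vanishes when a part is repeated, and it is unchanged by deleting a final zero.

\begin{lemma}\label{residue}
For every strict partition $\mu$ and every real $L>\mu_1+1$,
\[
D_\eta(\mu,1)+2\sum_{a\in\mu}\big(D_\eta(\mu^{a+})+D_\eta(\mu^{a-})\big)=f(1)\,D_\eta(\mu).
\]
\end{lemma}
\begin{proof}
By continuity we may take $L$ irrational. Consider the meromorphic function $G(x)=w(x)\Phi(x+1)/\Phi(x)$, where
\[
\Phi(x)=\prod_{b\in\mu}\frac{s_x-s_b}{s_x+s_b},\qquad
w(x)=\frac{\pi}{4L}\,(t_{x+1}^{-1}+\eta)(t_x^{-1}-\eta)\,\frac{t_{2x+1}}{t_1}.
\]
It has period $2L$ and satisfies $G(-1-x)=-G(x)$. So its residues at $x$ and $-1-x$ agree. Modulo $2L$, its poles are simple and lie among the following distinct points:
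\begin{itemize}
\item $0$, $a$ and $L-a$ for $a\in\mu$, and their images under $x\mapsto-1-x$;
\item the two points $(\pm L-1)/2$.
\end{itemize}
At the last two points $\Phi(x+1)=\Phi(x)$, so the residues there do not depend on $\mu$. Neither do the finite limits of $G$ at $\pm\ii\infty$, where $\Phi\to1$. Integrating around a period strip, we find that the sum of the residues at $0$, $a$ and $L-a$ does not depend on $\mu$.

The residue at $0$ is $\frac12f(1)\Phi(1)/\Phi(0)=\frac12D_\eta(\mu,1)/D_\eta(\mu)$. For the others, note that
\begin{align*}
w(a)&=\frac{\pi}{4L}\,\frac{(1+\eta t_{a+1})(1-\eta t_a)}{t_at_{a+1}}\,\frac{t_{2a+1}}{t_1},\\
w(L-a)&=\frac{\pi}{4L}\,(1+\eta t_{a-1})(1-\eta t_a)\,\frac{t_{2a-1}}{t_1}.
\end{align*}
The factor of $\Phi(x+1)/\Phi(x)$ with $b=a$ has residue
\[
\frac{4L}{\pi}\,\frac{t_a}{1-t_a^2}\,\frac{t_1}{t_{2a\pm1}}
\]
at $x=a$ (upper sign) and $x=L-a$ (lower sign). Multiplying by the value of $w$ gives $f(a\pm1)/f(a)$. Including the factors with $b\ne a$, the residues of $G$ at $a$ and $L-a$ are $D_\eta(\mu^{a\pm})/D_\eta(\mu)$.

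So the left side of the identity, divided by $D_\eta(\mu)$, does not depend on $\mu$. Taking $\mu=\emptyset$ shows that it equals $f(1)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{Cthm}]
Put $d_S=\dim p_S=2^{\half S}\dim X_S^\pm$. By the Pieri rule, $(d_S)$ is a positive eigenvector of the nonnegative matrix $\mathcal M$ given by
\[
(\mathcal Md)_S=b_0d_S+\sum_{\omega_T-\omega_S=\pm\epsilon_a}2^{|S\setminus T|}d_T,
\]
with $b_0$ evaluated at $\lambda=\omega_S$ and $q=-1$. The rows of the table are the connected components of the graph of $\mathcal M$. By the Perron--Frobenius theorem, a positive eigenvector on a component is unique up to scale.

The entries in the last column of the table are positive. They are correct for $\mu=\emptyset$, since the spinor weights are minuscule. So it suffices to check that they form an eigenvector on each component.

Adding $\epsilon_1$ appends a part $1$ and has coefficient $1$. Raising or lowering a part has coefficient $2$, with one exception noted below. Thus $\mathcal M$ agrees with the left side of Lemma~\ref{residue}, except at the end of the Dynkin diagram.

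To compare them there, put $u_a=(t_1\cdots t_a)^{-1}$. For integral $L$ we have $t_jt_{L-j}=1$, so $u_{L-1-a}=u_a$. Since $f(a)=u_a+\eta u_{a-1}$, this gives $f(L-a)=\eta f(a)$. Also $s_{L-a}=s_a$. Hence replacing a part $a$ by $L-a$ multiplies $D_\eta$ by $\eta$. We go through the five rows in order.
\begin{enumerate}
\item A term of Lemma~\ref{residue} with a part $r+1=L/2$ vanishes. So $\mathcal MD_-=f(1)D_-$.
\item If $\mu_1=r-1$, the term with a part $r$ equals $2D_+(\mu)$. This is the term $b_0d_S$. So $\mathcal MD_+=f(1)D_+$.
\item If $\mu_1=r-1$, the term with a part $r$ equals $-2D_-(\mu)$, and $b_0=0$. Otherwise $b_0=2$. So $\mathcal MD_-=(f(1)+2)D_-$.
\item If $\mu_1=r-1$, raising this part to $r$ gives the same term as lowering it to $r-2$. Together they have coefficient $4$. This is the coefficient in $\mathcal M$, since subtracting $\epsilon_{r-1}$ removes both $r-1$ and $r$ from $S$. The moves $\pm\epsilon_r$ do not occur. So $\mathcal MD_+=f(1)D_+$.
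\item A term with a part $r-1=L/2$ vanishes, and the moves $\pm\epsilon_{r-1}$ do not occur. One of the moves $\pm\epsilon_r$ exchanges $\omega_{r-1}$ and $\omega_r$, with coefficient $2$. So $\mathcal MD_-=(f(1)+2)D_-$.\qedhere
\end{enumerate}
\end{proof}

\section{The Clifford BMW Superalgebras}

Put $\zeta_r=e^{2\pi\ii/(8r+8)}$. We use three results from \cite[Sections 5.1, 6.1 and 6.2]{Ber}.
\begin{enumerate}
\item $CW_n(\zeta)$ has a diagram basis of size $2^n(2n-1)!!$. Its structure constants and traces are rational in $\zeta$, and regular for $\zeta^8\ne0,1$.
\item For $\g=\fsp_{2r}$, the quotient of $CW_n(\zeta_r)$ by the radical of its trace is $\End_\D(X_1^{\otimes n})$, and this radical is zero for $r>2n$. The trace becomes $(-1)^n$ times the positive quantum trace of the even part. The sign comes from the choice of pivotal structure.
\item For $n\ge2$, the ideal generated by the last cap-cup $E$ is $CW_{n-1}E\,CW_{n-1}$. The quotient by this ideal is the Hecke--Clifford algebra $G_n(\zeta)$.
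\end{enumerate}
We also use that $G_n(\zeta)$ is semisimple when $\zeta$ is not a root of unity \cite[Section 3]{EMW}.

\begin{proof}[Proof of Theorem~\ref{Dthm}]
Let $\g=\fsp_{2r}$, and identify subsets of $I$ with strict partitions. Let $m_\mu$ be the total multiplicity in $X_1^{\otimes n}$ of the simple objects labeled by $\mu$. As an ungraded algebra, the corresponding block of $\End_\D(X_1^{\otimes n})$ is one copy of $M_{m_\mu}(\C)$ in type M, and two copies in type Q.

By Theorem~\ref{Cthm}, $m_\mu$ is a weighted count of walks of length $n$ from $\emptyset$ to $\mu$ through strict partitions with largest part at most $r$. The weights are positive and independent of $r$. For $r\ge n$ the bound on the parts is vacuous, so the dimension of $\End_\D(X_1^{\otimes n})$ is independent of $r$. By (1) and (2) it equals $2^n(2n-1)!!$. For $r<n$ no multiplicity increases, and the partition $(n)$ is lost, so the dimension is smaller. This proves the statement at $\zeta_r$.

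Let $\Delta_n(\zeta)$ and $\Delta_n^{reg}(\zeta)$ be the Gram determinants of the categorical trace and of the regular trace in the diagram basis. Take $\zeta=\zeta_r$ with $r\ge n$. By Theorem~\ref{Cthm}, on the block $\mu$ the ratio of the two traces is $D_-(\mu)$ times a nonzero constant independent of $r$. Moreover
\[
t_a=-\ii\,\frac{\zeta^a-\zeta^{-a}}{\zeta^a+\zeta^{-a}},
\]
so $D_-(\mu)$ is the value at $\zeta_r$ of a fixed rational function. All zeros and poles of this function in $\C^\times$ are roots of unity. Let $b_\mu$ be the dimension of the block. We obtain
\begin{equation}\label{gram}
\Delta_n(\zeta)=c_n\,\Delta_n^{reg}(\zeta)\prod_\mu D_-(\mu)^{b_\mu},\qquad c_n\ne0,
\end{equation}
at infinitely many values of $\zeta$, and hence as an identity of rational functions.

Suppose $\zeta$ is not a root of unity. By \eqref{gram}, the categorical trace on $CW_n(\zeta)$ is nondegenerate exactly when $CW_n(\zeta)$ is semisimple. The loop value $-D_-((1))$ is nonzero. We finish with Wenzl's induction \cite{Wen}, as in \cite[Section 6.2]{Ber}.

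The algebras $CW_0=\C$ and $CW_1\cong\C\times\C$ are semisimple. Suppose $CW_{n-2}$ and $CW_{n-1}$ are semisimple, so that their traces are nondegenerate. The element $E$ commutes with $CW_{n-2}$. For $x\in CW_{n-1}$ we have $ExE=\mathcal E(x)E$, where the partial trace $\mathcal E$ is a nonzero multiple of the conditional expectation. Hence $CW_{n-1}E\,CW_{n-1}$ is a quotient of the Jones basic construction for $CW_{n-2}\subset CW_{n-1}$, which is semisimple. By (3), $CW_n(\zeta)$ has a semisimple ideal with semisimple quotient $G_n(\zeta)$. It is therefore semisimple.
\end{proof}

\end{document}
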